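\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf \Large Asymptotically regular unital C*-algebras are regular}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{abstract}
A C*-algebra $A$ is regular, in the sense of R\o rdam, if every full hereditary subalgebra of $A\otimes\KK$ without unital quotients and bounded quasitraces is stable. It is asymptotically regular, in the sense of Ng, if every such subalgebra has a stable matrix algebra. We prove that the two properties coincide for all separable unital C*-algebras, and for all separable C*-algebras of stable rank one. More precisely, if such an algebra fails the corona factorization property, then for every $n\in\NN\cup\{\infty\}$ it has a subalgebra of this kind whose $k\times k$ matrices are stable exactly when $k\geq n$.

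For simple separable algebras of stable rank one, it follows that the non-unital Blackadar-Handelman theorem holds for all hereditary subalgebras of $A\otimes\KK$ if and only if $A$ is regular. The main tool is a division theorem that is valid in the Cuntz semigroup of every C*-algebra. It also shows that the corona factorization property is invariant under crossed products by arbitrary actions of finite groups.
\end{abstract}

\section{Introduction}

A stable C*-algebra has no non-zero unital quotient and no non-zero bounded quasitrace. Hjelmborg and R\o rdam (\cite{HR}) raised the question whether these are the only obstructions to stability, and two kinds of counterexample are known. R\o rdam (\cite{R1}) found algebras that are not stable although a matrix algebra over them is. Petzka (\cite{Pe}) found algebras for which both obstructions vanish and yet no matrix algebra is stable. His examples also disprove the natural non-unital versions of the Blackadar-Handelman theorem.

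Three regularity properties of a C*-algebra $A$ record which of these phenomena occur among the full hereditary subalgebras of $A\otimes\KK$. The corona factorization property (\cite{KN}) excludes the first kind. Ng's asymptotic regularity (\cite{Ng}) excludes the second kind. R\o rdam's regularity (\cite{R2}) excludes both. (In \cite{Pe} the last two are called the asymptotic tracial and the tracial corona factorization property.) For simple algebras, regularity is equivalent to $\omega$-comparison in the Cuntz semigroup (\cite{OPR}, \cite{BRTTW}, \cite{BP}).\\

\noindent Can the first phenomenon occur without the second? Equivalently, is asymptotic regularity really weaker than regularity? Ng showed that it is not, under hypotheses that include simplicity and real rank zero (\cite{Ng}, Section 4). Bosa (\cite{Bo}), partly in collaboration with Christensen, studied the question for simple algebras. He described asymptotic regularity by the ideals of the multiplier algebra, showed that it forces stable finiteness or pure infiniteness, and identified several of the properties above under additional hypotheses. We settle the question for every separable unital C*-algebra, with no assumption of simplicity, exactness, finiteness or low rank.

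\begin{theorem*}
Let $A$ be a separable C*-algebra. Suppose that $A\otimes\KK$ has an approximate unit of projections (for example, that $A$ is unital), or that $A$ has stable rank one.
\begin{itemize}
\item[(a)] $A$ is asymptotically regular if and only if it is regular.
\item[(b)] If $A$ fails the corona factorization property, then for every $n\in\NN\cup\{\infty\}$ there is a full hereditary subalgebra $D$ of $A\otimes\KK$, with no non-zero unital quotient and no non-zero bounded quasitrace, such that $M_k(D)$ is stable if and only if $k\geq n$.
\end{itemize}
\end{theorem*}

The theorem is the combination of Theorems \ref{finite}, \ref{srone} and \ref{main}. The examples of \cite{R1} and \cite{Pe} were built by hand from vector bundles, with a separate choice of spaces for each matrix size. Part (b) says that any one failure of the corona factorization property already contains examples for all sizes, including $n=\infty$.

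We also determine when the non-unital Blackadar-Handelman theorem is true. Let $A$ be simple, separable and of stable rank one. Then every non-zero hereditary subalgebra of $A\otimes\KK$ with stably finite multiplier algebra has a non-zero bounded quasitrace if and only if $A$ is regular (Theorem \ref{srone}).\\

\noindent The first ingredient of the proof is a division theorem (Theorem \ref{division}). Suppose that sufficiently many elements $q_j$ of a Cuntz semigroup satisfy $x\leq mq_j$. Then their sum dominates $n$ copies of a single element that is still large compared with $x$. Divisibility of this kind is not automatic in C*-algebras (\cite{RR}). It has recently been derived from strict comparison (\cite{Th}), but we have to work in algebras where comparison fails. Our proof is an estimate for Walsh coefficients and uses neither traces nor comparison. As a by-product it shows that the corona factorization property passes along inclusions of finite index (Theorem \ref{index}).

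In stable rank one the division theorem, together with cancellation, gives the result. Without cancellation a second idea is needed. It is explained in Section \ref{motivation} and carried out in Section \ref{unital}.

Two things are not done here. We do not decide whether the corona factorization property alone implies regularity, or the finite-infinite dichotomy for simple algebras. And for a separable algebra satisfying neither hypothesis of the theorem, we obtain (b) only for finite $n$.

\section{Preliminaries}

Throughout, $A$ is a separable C*-algebra and $B=A\otimes\KK$. For $a\in B^+$ we write $\her(a)=\overline{aBa}$. Every hereditary subalgebra of $B$ is of this form. The multiplier algebra of $D$ is denoted by $\MM(D)$. Quasitraces are 2-quasitraces in the sense of \cite{BH}.

\begin{definition}
A hereditary subalgebra $D$ of $B$ is admissible if it is full, has no non-zero unital quotient, and has no non-zero bounded quasitrace. The threshold of $D$ is the least $k\in\NN$ such that $M_k(D)$ is stable, and is $\infty$ if there is no such $k$.
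\end{definition}

\begin{definition}\label{defs}
The algebra $A$ has the corona factorization property, or CFP, if every full hereditary subalgebra of $B$ with finite threshold is stable. It is asymptotically regular if every admissible subalgebra has finite threshold. It is regular if every admissible subalgebra is stable.
\end{definition}

Thus an asymptotically regular algebra with the CFP is regular. In \cite{Ng} and \cite{Pe} these definitions are stated with traces in place of quasitraces, which makes no difference for exact algebras (\cite{Ha}, \cite{Ki}). The subalgebras we construct have no bounded quasitrace, and hence no bounded trace. So the theorem of the introduction holds under either convention.\\

\noindent We recall what we need about the Cuntz semigroup $\Cu(A)=B^+/\!\sim$; see \cite{KR}, Section 2, and \cite{CEI}. Cuntz subequivalence is written $\precsim$, and $[a]$ is the class of $a$. Positive matrices over $B$ also have classes in $\Cu(A)$. Increasing sequences have suprema, and these are compatible with addition.
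\begin{itemize}
\item[(C1)] We have $z^*z\sim zz^*$ and $z^*bz\precsim b$, and $a\precsim b$ whenever $a\in\her(b)^+$. For a norm convergent sum of positive elements, $[\sum a_j]\leq\sum[a_j]$, with equality if the summands are orthogonal.
\item[(C2)] If $\|a-b\|<\eps$, then $(a-\eps)_+\precsim b$. Moreover $[a]=\sup_{\eps>0}[(a-\eps)_+]$.
\item[(C3)] If $a\precsim b_1\oplus\dots\oplus b_m$ and $\eps>0$, there are $r_\alpha\in\overline{b_\alpha B}$ with $\sum_{\alpha=1}^m r_\alpha^*r_\alpha=(a-\eps)_+$. Note that $r_\alpha r_\alpha^*\in\her(b_\alpha)$.
\end{itemize}
One writes $x\ll[a]$ if $x\leq[(a-\eps)_+]$ for some $\eps>0$. This relation is additive. If $x\ll\sup y_n$ for an increasing sequence $(y_n)$, then $x\leq y_n$ for some $n$. For a projection $p$ we have $[p]\ll[p]$.

Fix a strictly positive element $e\in B$. Its class is the largest element $\infty$ of $\Cu(A)$. Put
$$x_t=[(e-1/t)_+]\qquad(t\in\NN).$$
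Then $x_t\ll x_{t+1}$ and $\sup_t x_t=\infty$. An element $a\in B^+$ is full if and only if $\sup_r r[a]=\infty$.

For a full hereditary subalgebra $D$ of $B$ we may identify $\Cu(D)$ with $\Cu(A)$. A bounded quasitrace $\tau$ on $D$ then induces a map $d_\tau:\Cu(A)\to[0,\infty]$ that preserves addition, order and suprema of increasing sequences (\cite{BH}, \cite{ERS}). It satisfies $d_\tau([a])\leq\|\tau\|$ for $a\in D^+$, and it vanishes only if $\tau=0$.\\

\noindent The next lemma is a form of the stability criterion of \cite{HR}; compare \cite{Bo}, Lemma 2.3. For $\delta>0$ let
$$f_\delta(\lambda)=\lambda\,(1-\lambda/\delta)_+^2\qquad(\lambda\geq0).$$
This function is non-zero exactly on $(0,\delta)$.

\begin{lemma}\label{stable}
Let $D=\her(d)$ and $k\in\NN$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $D$ is full and $M_k(D)$ is stable.
\item[(ii)] $k[(1-c)d(1-c)]=\infty$ for every positive contraction $c\in D$.
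\item[(iii)] $k[f_\delta(d)]=\infty$ for every $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i), and write $\bar c=c\otimes1_k$ and $\bar d=d\otimes1_k$. There are isometries $s_i\in\MM(M_k(D))$ with $\sum s_is_i^*=1$ strictly. The element $a=\sum2^{-i}s_i\bar ds_i^*$ has class $\infty$, because $d$ is full. Since $\|\bar cs_i\|\to0$, for each $\eps>0$ and large $i$ we get from (C2) that
$$(a-\eps)_+\sim(s_ias_i^*-\eps)_+\precsim(1-\bar c)s_ias_i^*(1-\bar c).$$
The last element lies in the hereditary subalgebra generated by $(1-\bar c)\bar d(1-\bar c)$. This gives (ii). Taking $c=\min(d/\delta,1)$ in (ii) gives (iii).

Assume (iii). Then $D$ is full. By \cite{HR}, Theorem 2.1 and Proposition 2.2, it suffices to find, for $a\in M_k(D)^+$ and $\eps>0$, an element $r\in M_k(D)$ with $\|r^*r-a\|<\eps$ and $r^*r\perp rr^*$. Choose $\delta>0$ and a positive $a_0\in M_k(\her((d-\delta)_+))$ with $\|a-a_0\|<\eps/2$. Since $a_0\precsim f_\delta(d)\otimes1_k$, there is $r$ with $r^*r=(a_0-\eps/2)_+$ and $rr^*\in M_k(\her(f_\delta(d)))$. This $r$ is as required.
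\end{proof}

By (iii), if $D$ is full then $M_k(D)$ is stable exactly when $k$ is at least the threshold of $D$. A full $D$ with finite threshold is admissible. Indeed, $f_\delta(d)$ is full and vanishes in any given unital quotient for small $\delta$. Also $d_\tau(\infty)\leq k\|\tau\|$ forces $d_\tau(\infty)=0$, since $\infty+\infty=\infty$. For infinite threshold we use the following test.

\begin{lemma}\label{admissible}
Let $D=\her(d)$. Suppose that there are pairwise orthogonal elements $v_t\in D^+$, numbers $m_t\in\NN$, and elements $b_t\in B$ with $\|b_t\|\to0$, such that
$$m_tx_t\leq m_t[v_t]\quad\mbox{and}\quad v_td=v_tb_t\qquad(t\in\NN).$$
Then $D$ is admissible.
\end{lemma}

\begin{proof}
An ideal of $B$ that contains $v_t$ contains $(e-1/t)_+$. Hence an ideal that contains $v_t$ for all large $t$ is equal to $B$. In particular $D$ is full.

Every quotient of $D$ has the form $\pi(D)$ for a quotient map $\pi$ of $B$. If $\pi(D)$ is unital, then $\pi(d)$ has an inverse $z$ in $\pi(D)$, and $\pi(v_t)=\pi(v_t)\pi(b_t)z$. So $\pi(v_t)=0$ as soon as $\|b_t\|\|z\|<1$, and therefore $\pi=0$.

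If $\tau$ is a bounded quasitrace on $D$, then
$$\sum_{t=1}^Td_\tau(x_t)\leq d_\tau([v_1+\dots+v_T])\leq\|\tau\|$$
for all $T$. The sequence $(x_t)$ increases to $\infty$, so $d_\tau=0$.
\end{proof}

\section{Motivation}\label{motivation}

We first express the CFP in terms of sequences. This description is essentially due to Ortega, Perera and R\o rdam (\cite{OPR}); we include the short argument for the form we need.

\begin{definition}
A sequence $(q_j)$ in $\Cu(A)$ is $m$-large if $m\sum_{j\geq J}q_j=\infty$ for every $J$. It is large if it is $m$-large for some $m\in\NN$. A block of the sequence is a finite sum of consecutive terms.
\end{definition}

If $(q_j)$ is $m$-large and $x\ll\infty$, then starting at any given term there is a block $g$ with $x\leq mg$.

\begin{lemma}\label{sequences}
\begin{itemize}
\item[(a)] If $(q_j)$ is $m$-large, then there is $d\in B^+$ with $[d]=\sum q_j$ such that $\her(d)$ is full and has threshold at most $m$.
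\item[(b)] $A$ has the CFP if and only if every large sequence has sum $\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose orthogonal representatives $b_j$ of $q_j$ with $\|b_j\|\leq2^{-j}$, and let $d=\sum b_j$. If $2^{-J}<\delta$, then $[f_\delta(d)]\geq\sum_{j\geq J}q_j$. Now apply Lemma \ref{stable}.

(b) If $A$ has the CFP, then the subalgebra in (a) is stable, so $[d]=\infty$.

Conversely, let $\her(d)$ be full with threshold $m$, where $1<m<\infty$. By Lemma \ref{stable} there is $\delta_1>0$ with $[f_{\delta_1}(d)]\neq\infty$, while $m[f_\delta(d)]=\infty$ for all $\delta>0$. Given $\delta_j$, choose $\eps_j>0$ such that $b_j=(f_{\delta_j}(d)-\eps_j)_+$ satisfies $x_j\leq m[b_j]$. Then choose $\delta_{j+1}\in(0,\delta_j)$ such that $f_{\delta_j}\leq\eps_j$ on $[0,\delta_{j+1}]$. The $b_j$ are orthogonal elements of $\her(f_{\delta_1}(d))$. So $([b_j])$ is an $m$-large sequence whose sum is not $\infty$.
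\end{proof}

Suppose now that $Q\neq\infty$ is the sum of a large sequence. To produce an admissible subalgebra of infinite threshold, one would like to find elements $y_t$ of large rank such that the multiples $ty_t$ fit into disjoint parts of $Q$, and then to form their direct sum $d$. There are two difficulties.

The first is to find the $y_t$ at all. This is the subject of Section \ref{dividing}.

The second is that $f_\delta(d)$ does not consist only of late summands. It also contains the bottom of the spectrum of each early summand, and an early summand is known to fit into $Q$ only a bounded number of times. Stability of $M_k(\her(d))$ therefore yields only $F+Q=\infty$ for some $F\ll\infty$. In stable rank one, $F$ can be cancelled. In general no such cancellation is available (see \cite{BP}, \cite{Bo}).

In Section \ref{unital} we therefore let the summands overlap. At each stage we add elements $h_1,\dots,h_t$ lying under a projection $p$ that is a unit for everything constructed so far. Afterwards the bottom of the spectrum lies where all the $h_i$ are small, and so it is dominated by each of the $t$ complements $p-h_i$. The proof consists in arranging that these complements, together with all later stages, still have a sum different from $\infty$.

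\section{Dividing large sequences}\label{dividing}

Let $\widetilde B$ denote the unitization of $B$, and let $\Tr:M_L(\widetilde B)\to\widetilde B$ be the sum of the diagonal entries. This is a positive map. The point of the following lemma is that the bound does not depend on $L$.

\begin{lemma}\label{walsh}
Let $m,L\in\NN$ and $\Omega=\{\pm1\}^{m\times L}$. Let $u\in B$ be a positive contraction. Suppose that for every $\lambda\in\Omega$ we are given $b_\lambda\in B^+$ and $r_{\lambda,1},\dots,r_{\lambda,m}\in\overline{b_\lambda B}$ with $\sum_\alpha r_{\lambda,\alpha}^*r_{\lambda,\alpha}=u$. Then there is a self-adjoint $\Delta\in M_L(B)$ such that $\beta=1_L\otimes u+\Delta$ is positive and
$$[\beta]\leq\sum_{\lambda\in\Omega}[b_\lambda],\qquad\Tr(\Delta^2)\leq2m^4.$$
\end{lemma}

\begin{proof}
Let $z$ be the $\Omega\times L$ matrix over $B$ with entries
$$z_{\lambda,l}=|\Omega|^{-1/2}\sum_{\alpha=1}^m\lambda_{\alpha l}\,r_{\lambda,\alpha},$$
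and put $\beta=z^*z$. The row with index $\lambda$ has entries in $\overline{b_\lambda B}$. So $zz^*$ lies in the hereditary subalgebra generated by $\bigoplus_\lambda b_\lambda$, which gives the first inequality.

Write $\EE$ for the average over $\lambda\in\Omega$, and let $G^{\alpha\alpha'}(\lambda)=r_{\lambda,\alpha}^*r_{\lambda,\alpha'}$. These are contractions, and
$$\beta_{ll'}=\sum_{\alpha,\alpha'}\EE\big(\lambda_{\alpha l}\lambda_{\alpha'l'}G^{\alpha\alpha'}(\lambda)\big).$$
The terms with $(\alpha,l)=(\alpha',l')$ add up to the matrix $1_L\otimes u$. Hence $\Delta=\beta-1_L\otimes u$ is the sum of the $m^2$ matrices $\Delta^{\alpha\alpha'}$ with entries
$$\Delta^{\alpha\alpha'}_{ll'}=\begin{cases}\EE\big(\lambda_{\alpha l}\lambda_{\alpha'l'}G^{\alpha\alpha'}(\lambda)\big)&\mbox{if }(\alpha,l)\neq(\alpha',l'),\\0&\mbox{otherwise.}\end{cases}$$

If $\chi_i$ are orthonormal real functions on $\Omega$, $G:\Omega\to B$ is any function, and $G_i=\EE(\chi_iG)$, then Bessel's inequality $\sum_iG_i^*G_i\leq\EE(G^*G)$ holds. It follows by expanding $\EE(H^*H)\geq0$ for $H=G-\sum_i\chi_iG_i$.

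Fix $\alpha$ and $\alpha'$. The functions $\lambda\mapsto\lambda_{\alpha l}\lambda_{\alpha'l'}$ with $(\alpha,l)\neq(\alpha',l')$ are characters of the group $\Omega$, and each character occurs for at most two pairs $(l,l')$. Therefore
$$\Tr\big((\Delta^{\alpha\alpha'})^*\Delta^{\alpha\alpha'}\big)=\sum_{l,l'}(\Delta^{\alpha\alpha'}_{ll'})^*\Delta^{\alpha\alpha'}_{ll'}\leq2.$$
Finally $\Delta^2=\Delta^*\Delta\leq m^2\sum_{\alpha,\alpha'}(\Delta^{\alpha\alpha'})^*\Delta^{\alpha\alpha'}$, so $\Tr(\Delta^2)\leq2m^4$.
\end{proof}

We can now prove the division theorem. Separability plays no role in it, except in the last assertion $y\ll\infty$.

\begin{theorem}\label{division}
Let $m,n\in\NN$, and put $L=4m^4n$ and $N=n2^{mL}$. Let $x',x,q_1,\dots,q_N\in\Cu(A)$ satisfy $x'\ll x\leq mq_j$ for all $j$. Then there is $y\in\Cu(A)$ with
$$ny\leq q_1+\dots+q_N\qquad\mbox{and}\qquad x'\leq Ly.$$
Moreover $y\ll\infty$.
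\end{theorem}

\begin{proof}
Write $x=[a]$ and $q_j=[b_j]$. Choose $\eps>0$ such that $w=(a-2\eps)_+$ satisfies $x'\leq[w]$. Let $\tilde a=\min(a/\eps,2)$ and $u=(\tilde a-1)_+$. Then $\tilde a\sim a$, and $u$ is a positive contraction with $uw=w$. By (C3), for every $j$ we can write $u=\sum_{\alpha=1}^mr_{j,\alpha}^*r_{j,\alpha}$ with $r_{j,\alpha}\in\overline{b_jB}$.

Split $\{1,\dots,N\}$ into $n$ groups of size $2^{mL}$ and apply Lemma \ref{walsh} to each group. This gives positive matrices $\beta_i=1_L\otimes u+\Delta_i$, for $1\leq i\leq n$, with
$$\sum_i[\beta_i]\leq\sum_jq_j\qquad\mbox{and}\qquad\Tr(\Delta_i^2)\leq2m^4.$$
Define
$$T=1_L\otimes(u-\tfrac14)-\sum_{i=1}^n\Delta_i^2\ \in M_L(\widetilde B).$$
Then $T_+=(S-\frac14)_+$, where $S\in M_L(B)$ is the positive part of $T+\frac14$. So $T_+\in M_L(B)$, and $y=[T_+]$ satisfies $y\ll\infty$.

From $(\Delta_i+\frac12)^2\geq0$ we get $\Delta_i\geq-\frac14-\Delta_i^2$, and hence $T\leq\beta_i$. It follows that
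$$T_+^2=T_+^{1/2}TT_+^{1/2}\leq T_+^{1/2}\beta_iT_+^{1/2}.$$
Thus $y\leq[\beta_i]$ for each $i$, and $ny\leq\sum_jq_j$.

On the other hand,
$$\Tr(T_+)\geq\Tr(T)\geq L(u-\tfrac14)-2m^4n=L(u-\tfrac34).$$
Since $uw=w$, this gives $w^{1/2}\Tr(T_+)w^{1/2}\geq\frac L4w$. Each diagonal entry of $T_+$ is Cuntz subequivalent to $T_+$. Hence $x'\leq[w]\leq[\Tr(T_+)]\leq Ly$.
\end{proof}

\begin{definition}
A sequence $(q_j)$ is critical of order $m$, where $m\geq2$, if it is $m$-large and $(m-1)\sum_jq_j\neq\infty$.
\end{definition}

\begin{corollary}\label{critical}
Let $Q\neq\infty$ be the sum of a large sequence, and let $n\in\NN$. Then there is a critical sequence $(y_j)$, of order greater than $n$, with $n\sum_jy_j\leq Q$.
\end{corollary}

\begin{proof}
Let the given sequence be $m$-large, and let $L$ and $N$ be as in Theorem \ref{division}. For $t=1,2,\dots$ take the next $N$ blocks $g$ with $x_{t+1}\leq mg$. The theorem gives $y_t$ such that $ny_t$ is dominated by the sum of these blocks and $x_t\leq Ly_t$. So $(y_t)$ is $L$-large and $n\sum_ty_t\leq Q$.

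Let $m'$ be the least number for which $(y_t)$ is $m'$-large. Then $m'>n$, because $Q\neq\infty$. The sequence is not $(m'-1)$-large, so it becomes critical of order $m'$ after finitely many terms are discarded.
\end{proof}

This is enough to realize every finite threshold.

\begin{theorem}\label{finite}
Let $A$ be a separable C*-algebra without the CFP. Then for every $n\in\NN$ there is an admissible subalgebra of $A\otimes\KK$ with threshold $n$.
\end{theorem}

\begin{proof}
For $n=1$ take $B$ itself. Let $n\geq2$. By Lemma \ref{sequences}(b) and Corollary \ref{critical} there is a critical sequence $(y_j)$ of order $m>n^2$. Let $s=\lceil m/n\rceil$. Then $ns\geq m$ and
$$(n-1)s<m-\frac mn+n-1<m-1.$$
So $(sy_j)$ is $n$-large, and $(n-1)\sum_jsy_j\neq\infty$. The subalgebra $\her(d)$ given by Lemma \ref{sequences}(a) is full and has threshold at most $n$, hence is admissible. Its threshold is not smaller than $n$, by Lemma \ref{stable}, because $(n-1)[d]\neq\infty$.
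\end{proof}

\begin{corollary}
Let $A$ be any separable C*-algebra. If there is one $n\in\NN$ such that $M_n(D)$ is stable for all admissible $D$, then $A$ is regular.
\end{corollary}

\section{C*-algebras of stable rank one}

Suppose that $A$, and hence $B$, has stable rank one. By \cite{RW}, Theorem 4.3, the inequality $x+[c]\leq y+[(c-\eps)_+]$ with $\eps>0$ then implies $x\leq y$. Taking $x=\infty$ and $c=e$ gives
\begin{equation}\label{cancel}
F\ll\infty\ \mbox{ and }\ F+Q=\infty\quad\Longrightarrow\quad Q=\infty.
\end{equation}
For $d\in B^+$ we have $[d]\leq[(d-\delta/2)_+]+[f_\delta(d)]$. So (\ref{cancel}) and Lemma \ref{stable} show that
\begin{equation}\label{sronestable}
k[d]=\infty\quad\Longleftrightarrow\quad\her(d)\mbox{ is full and }M_k(\her(d))\mbox{ is stable.}
\end{equation}

\begin{theorem}\label{srone}
Let $A$ be a separable C*-algebra of stable rank one. If $A$ fails the CFP, then $A\otimes\KK$ has an admissible subalgebra of infinite threshold. Moreover, the following statements are equivalent:
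\begin{itemize}
\item[(i)] $A$ is regular.
\item[(ii)] $A$ is asymptotically regular.
\item[(iii)] For every admissible $D$, some matrix algebra over $\MM(D)$ is properly infinite.
\end{itemize}
If $A$ is simple, they are also equivalent to:
\begin{itemize}
\item[(iv)] Every non-zero hereditary subalgebra of $A\otimes\KK$ with stably finite multiplier algebra has a non-zero bounded quasitrace.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that the CFP fails, and let $Q\neq\infty$ be the sum of an $m$-large sequence. Put $L_t=4m^4t$. For $t=1,2,\dots$ apply Theorem \ref{division} with $n=t$, $x'=L_tx_t$ and $x=L_tx_{t+1}$, each time to blocks that have not been used before. We obtain $y_t\ll\infty$ with
$$L_tx_t\leq L_ty_t\qquad\mbox{and}\qquad\sum_tty_t\leq Q.$$
Choose orthogonal representatives $v_t$ of $y_t$ with $\|v_t\|\leq2^{-t}$, and let $d=\sum v_t$. Then $\her(d)$ is admissible by Lemma \ref{admissible}, with $b_t=v_t$. For every $k$ we have
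$$k[d]\leq k(y_1+\dots+y_k)+Q.$$
So $k[d]\neq\infty$ by (\ref{cancel}), and the threshold is infinite.

This shows that (ii) implies the CFP, and hence (i). The implication (i)$\Rightarrow$(iii) holds because the multiplier algebra of a stable algebra is properly infinite.

The implication (iii)$\Rightarrow$(ii) is known (\cite{R2}), and follows from (\ref{sronestable}). Indeed, let $D=\her(d)$ be admissible. Two isometries in $M_k(\MM(D))$ with orthogonal ranges give $2k[d]\leq k[d]$, and so $k[d]=\infty$ by fullness.

Now let $A$ be simple. Assume (i), and let $D$ be as in (iv). If $D$ is unital, it has a quasitrace by \cite{BH}. If $D$ is non-unital and has no non-zero bounded quasitrace, then it is admissible, hence stable, and $\MM(D)$ is not finite. So (iv) holds.

Assume (iv), and let $D=\her(d)$ be admissible and non-zero. Then some $M_k(\MM(D))$ contains a non-unitary isometry $s$. The element
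$$c=(1-ss^*)(d\otimes1_k)(1-ss^*)$$
is non-zero, hence full, and the elements $s^ics^{*i}$, $i\geq0$, of $M_k(D)$ are orthogonal and equivalent. So $k[d]=\infty$, and (ii) follows from (\ref{sronestable}).
\end{proof}

In particular, R\o rdam's simple algebras of stable rank one from \cite{R1} already contain hereditary subalgebras, after stabilization, with stably finite multiplier algebra and no non-zero bounded quasitrace. This gives a new proof of the main theorem of \cite{Pe}.

\section{The unital case}\label{unital}

We now turn to algebras of arbitrary stable rank. The hypothesis of the next theorem holds if $A$ is unital, if $A$ has real rank zero, or if $A\otimes\KK$ contains a full projection (\cite{Br}).

\begin{theorem}\label{main}
Let $A$ be a separable C*-algebra such that $A\otimes\KK$ has an approximate unit of projections. If $A$ fails the CFP, then $A\otimes\KK$ has an admissible subalgebra of infinite threshold. Consequently, $A$ is asymptotically regular if and only if it is regular.
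\end{theorem}

\begin{proof}
By separability, $B$ has an approximate unit that is an increasing sequence $(P_n)$ of projections. Let $p$ be zero or one of the $P_n$. By Lemma \ref{stable}, applied to $B$ itself, we have $[(1-p)e(1-p)]=\infty$. Since $(P_n-p)e(P_n-p)$ converges to $(1-p)e(1-p)$, (C2) gives
\begin{equation}\label{room}
\sup_n\,[P_n-p]=\infty,
\end{equation}
where $n$ ranges over the indices with $P_n\geq p$.\\

\noindent\emph{The construction.} By Lemma \ref{sequences}(b) and Corollary \ref{critical} there is a critical sequence. Let $m_1$ be its order and $Q_1$ its sum, and put $p_0=0$.

At stage $t\geq1$ we are given a projection $p_{t-1}$ and a critical sequence of order $m_t$ with sum $Q_t$. We cut $t+1$ consecutive blocks $g_0,g_1,\dots,g_t$ from the beginning of this sequence, as follows.

Choose $g_0=[b]$ with $m_tx_{t+1}\leq m_tg_0$. Since $m_tx_t\ll m_tx_{t+1}$, there is $\eps>0$ with $m_tx_t\leq m_t[(b-2\eps)_+]$. By (\ref{room}) we can choose $p_t=P_n$, with $n\geq t$ and $p_t\geq p_{t-1}$, such that $(b-\eps)_+\precsim p_t-p_{t-1}$. By (C3) there is a positive element
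$$v_t\in(p_t-p_{t-1})B(p_t-p_{t-1})$$
equivalent to $(b-2\eps)_+$. Thus
\begin{equation}\label{vt}
[v_t]\leq g_0\qquad\mbox{and}\qquad m_tx_t\leq m_t[v_t].
\end{equation}

Since $[p_t]\ll\infty$, we can choose the following blocks $g_1,\dots,g_t$ so that $[p_t]\leq m_tg_i$ for each $i$. As $p_t$ is a projection, (C3) lets us write $p_t$ exactly as a sum of $m_t$ positive elements, each of class at most $g_i$. Let $h_{t,i}$ be the first of them. Then $0\leq h_{t,i}\leq p_t$ and
\begin{equation}\label{ht}
[h_{t,i}]\leq g_i,\qquad[p_t-h_{t,i}]\leq(m_t-1)g_i\qquad(1\leq i\leq t).
\end{equation}
Put
$$d_t=v_t+h_{t,1}+\dots+h_{t,t}\ \in p_tBp_t,\qquad F_t=g_0+g_1+\dots+g_t.$$
Then $[d_t]\leq F_t$.

Let $R_t$ be the sum of the remaining terms of the sequence, so that $Q_t=F_t+R_t$. These terms form a large sequence, and $R_t\neq\infty$. By Corollary \ref{critical} there is a critical sequence whose sum $Q_{t+1}$ satisfies
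\begin{equation}\label{next}
tQ_{t+1}\leq R_t.
\end{equation}
Let $m_{t+1}$ be its order. This completes stage $t$.

Finally, let $\eps_t=2^{-t}/(1+\|d_t\|)$, and define
$$d=\sum_{t=1}^\infty\eps_td_t,\qquad D=\her(d).$$

\noindent\emph{The subalgebra $D$ is admissible.} The elements $v_t$ are pairwise orthogonal. They lie in $D$, since $\eps_tv_t\leq d$. We have $v_td=v_t(1-p_{t-1})d$, and $\|(1-p_{t-1})d\|\to0$. So Lemma \ref{admissible} applies, by (\ref{vt}).\\

\noindent\emph{No matrix algebra over $D$ is stable.} Fix $t\in\NN$, and write $d=d'+d''$ with
$$d'=\sum_{s\leq t}\eps_sd_s\ \in D\cap p_tBp_t,\qquad d''=\sum_{s>t}\eps_sd_s.$$
Let $\eta=\eps_t/2$. Then $c=\min(d'/\eta,1)$ is a positive contraction in $D$. With $f=f_\eta(d')$ we have $(1-c)d'(1-c)=f$, and hence
\begin{equation}\label{tail}
[(1-c)d(1-c)]\leq[f]+[d''].
\end{equation}

We estimate the second term first. By (\ref{next}) we have $F_s+Q_{s+1}\leq Q_s$ for all $s$. By induction, every finite partial sum of $\sum_{s>t}F_s$ is at most $Q_{t+1}$. So $[d'']\leq Q_{t+1}$, and
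\begin{equation}\label{late}
t[d'']\leq R_t.
\end{equation}

For the first term, note that $f\in p_tBp_t$, and that $f^{1/2}d'f^{1/2}\leq\eta f$ because $f_\eta$ vanishes on $[\eta,\infty)$. Since $\eps_th_{t,i}\leq d'$, we get $f^{1/2}h_{t,i}f^{1/2}\leq\frac12f$. Therefore
$$f^{1/2}(p_t-h_{t,i})f^{1/2}\geq\tfrac12f,$$
and $f\precsim p_t-h_{t,i}$. This holds for each $i=1,\dots,t$. Adding the $t$ inequalities and using (\ref{ht}), we obtain
\begin{equation}\label{early}
t[f]\leq(m_t-1)F_t.
\end{equation}

Since $m_t\geq2$, the estimates (\ref{tail}), (\ref{late}) and (\ref{early}) give
$$t[(1-c)d(1-c)]\leq(m_t-1)F_t+R_t\leq(m_t-1)Q_t.$$
The right-hand side is not $\infty$, because the sequence at stage $t$ was critical. By Lemma \ref{stable}, $M_t(D)$ is not stable. As $t$ was arbitrary, $D$ has infinite threshold.

It follows that an asymptotically regular $A$ has the CFP, and so is regular. The converse is trivial.
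\end{proof}

\begin{corollary}
Let $A$ be as in Theorem \ref{srone} or Theorem \ref{main}. The set of thresholds of the admissible subalgebras of $A\otimes\KK$ is $\{1\}$, or $\{1,\infty\}$, or all of $\NN\cup\{\infty\}$. The last case occurs exactly when $A$ fails the CFP.
\end{corollary}

For example, all thresholds occur for R\o rdam's simple nuclear algebra with a finite and an infinite projection, and for the Villadsen algebra $\mathcal V_\infty$. These fail the CFP by \cite{BP} and by the appendix of \cite{Ch}, respectively.

The next corollary says that, to prove regularity, it is enough to know which multiplier projections are full. For simple stably finite algebras, its hypothesis is the one related to asymptotic regularity in \cite{Bo}.

\begin{corollary}
Let $A$ be as in Theorem \ref{srone} or Theorem \ref{main}. Suppose that every projection $P\in\MM(B)$ for which $PBP$ is admissible is full in $\MM(B)$. Then $A$ is regular.
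\end{corollary}

\begin{proof}
Let $D$ be admissible. By Kasparov's stabilization theorem (see \cite{La}) there is a projection $P\in\MM(B)$ with $PB\cong\overline{DB}$ as Hilbert $B$-modules. Then $PBP$ is full and isomorphic to $D$. By hypothesis, $1$ is equivalent to a subprojection of $P\otimes1_k$ for some $k$. So $(PB)^k\cong B\oplus X$ for a countably generated Hilbert module $X$, and $B\oplus X\cong B$ by the stabilization theorem. Hence $M_k(D)\cong B$ is stable, and $A$ is asymptotically regular.
\end{proof}

\section{Inclusions of finite index}

We end with a second application of Lemma \ref{walsh}. Say that an inclusion $A\subseteq C$ has finite index if there are a conditional expectation $E:C\to A$ and $K\in\NN$ such that $K\cdot E-\id$ is completely positive. This is the Pimsner-Popa condition (\cite{PP}) at all matrix levels.

\begin{theorem}\label{index}
Let $A\subseteq C$ be an inclusion of separable C*-algebras with finite index. If $A$ has the CFP, then so does $C$.
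\end{theorem}

\begin{proof}
We may assume that $A$ and $C$ are stable, by tensoring with $\KK$. Let $\iota:\Cu(A)\to\Cu(C)$ be the induced map. If $(e_i)$ is an approximate unit for $A$ and $z\in C^+$, then
$$(1-e_i)z(1-e_i)\leq K(1-e_i)E(z)(1-e_i)\to0.$$
So $(e_i)$ is an approximate unit for $C$, and $\iota(\infty)=\infty$.

Let $(q_j)$ be an $m$-large sequence in $\Cu(C)$, and put $L=4m^4K$. For $t=1,2,\dots$ take the next $2^{mL}$ blocks $g$ with $\iota(x_{t+1})\leq mg$. Choose $w,u\in A$ for the pair $x_t\ll x_{t+1}$ as in the proof of Theorem \ref{division}. Lemma \ref{walsh}, applied in $C$, gives a positive matrix $\beta=1_L\otimes u+\Delta\in M_L(C)$ such that $[\beta]$ is dominated by the sum of these blocks and $\Tr(\Delta^2)\leq2m^4$. Define
$$T=1_L\otimes(u-\tfrac14)-K(\id\otimes E)(\Delta^2)\ \in M_L(\widetilde A).$$
Then
$$T\leq1_L\otimes(u-\tfrac14)-\Delta^2\leq\beta\qquad\mbox{and}\qquad\Tr(T)\geq L(u-\tfrac34).$$
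Exactly as in the proof of Theorem \ref{division}, the class $y_t=[T_+]\in\Cu(A)$ satisfies $\iota(y_t)\leq[\beta]$ and $x_t\leq Ly_t$.

The sequence $(y_t)$ is $L$-large, so its sum is $\infty$ by Lemma \ref{sequences}(b). Hence $\sum_jq_j\geq\iota(\sum_ty_t)=\infty$, and $C$ has the CFP by the same lemma.
\end{proof}

\begin{corollary}
Let a finite group $G$ act on a separable C*-algebra $A$. Then $A$ has the CFP if and only if $A\rtimes G$ has the CFP.
\end{corollary}

\begin{proof}
For $z=\sum_ga_gu_g$ in a matrix algebra over $A\rtimes G$ we have
$$z^*z\leq|G|\sum_gu_g^*a_g^*a_gu_g=|G|\,E(z^*z),$$
where $E$ is the canonical expectation. So $A\subseteq A\rtimes G$ has finite index. Conversely, $A\rtimes G$ is the fixed point algebra of an action of $G$ on $M_{|G|}(A)$. Averaging over $G$ shows that this inclusion has finite index as well. The CFP depends only on the stabilization, so Theorem \ref{index} gives both implications.
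\end{proof}

\end{document}
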